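# The sharp hull condition in the semi-global Harvey–Lawson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximally complex manifold of dimension $2m+1\ge3$ that is bounded and closed outside a compact set $K$ is known to bound a holomorphic chain outside the holomorphic hull $\widehat K$. We replace $\widehat K$ by smaller hulls defined by cones of Levi forms, and determine exactly which cones work: the sum of any two forms in the cone must be $m$-convex. This strictly improves the theorem of Della Sala and Saracco for every $m\ge2$. We also show that their domain is in general not maximal, that ours is maximal for Hermitian quadrics, and that a largest domain need not exist.

## 1. Introduction

Throughout, $m\ge1$, $p=m+1$, and $X$ is a complex manifold of dimension $n\ge p$. A real submanifold $M$ of dimension $2m+1$ is *maximally complex* if $\tau_x=T_xM+iT_xM$ has complex dimension $p$ for all $x\in M$.

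Let $K\subset X$ be compact. A *$K$-contour* is an oriented maximally complex $C^2$ submanifold $M$ of dimension $2m+1$ that is closed in $X\setminus K$ and relatively compact in $X$. A *filling* of $M$ on an open set $U\subset X\setminus K$ is a holomorphic $p$-chain $T$ in $U\setminus M$, of locally finite mass in $U$, whose boundary in $U$ is $bT=[M]$. The semi-global problem asks for a large $U$, independent of $M$, on which every $K$-contour has a filling.

### Known results

- Harvey and Lawson [HL] solved the case $K=\emptyset$ in $\mathbb C^n$ and in complements of suitable linear subspaces of $\mathbb P^n$. Koziarz and Sarkis [KS] studied the boundary problem in $q$-convex manifolds.
- Chirka [Ch, §19] (see also [Sa, Prop. 5]) obtained a filling on $\mathbb C^n\setminus K$ for polynomially convex $K$, even for $M$ of class $C^1$.
- Dolbeault and Henkin [DH] treated linearly concave open sets. Dinh [Di] extended the theory to a class of rectifiable cycles.
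- Della Sala and Saracco [DS] considered a strongly pseudoconvex $\Omega\subset\mathbb C^n$, a domain $A\Subset b\Omega$, and $K=bA$. They proved that every smooth closed maximally complex $M\subset A$ bounds a variety with isolated singularities in $\Omega\setminus\widehat K$, where $\widehat K$ is the $\mathcal O(\overline\Omega)$-hull. They left open whether this domain is maximal. The journal version also treats weakly pseudoconvex $\Omega$.
- Continuation of analytic sets across the level sets of one $q$-convex function goes back to Rothstein [Ro] and Fujimoto [Fu].

The hulls in [Ch] and [DS] do not depend on $m$.

### New results

A Hermitian form is *$q$-convex* if it has at least $n-q+1$ positive eigenvalues. Equivalently, it is not negative semidefinite on any $q$-dimensional subspace.

A *Levi cone* is an open subset $\mathcal P$ of the bundle of Hermitian forms on $X$ whose fibres $\mathcal P_x$ are nonempty, stable under positive scaling, and stable under adding positive semidefinite forms. The fibres contain all positive definite forms. They need not be convex. A *$\mathcal P$-function* is a smooth real function whose Levi form lies in $\mathcal P$ at each point. We assume that $X$ has an exhausting $\mathcal P$-function $\psi$. This is automatic if $X$ is Stein.

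A point $x$ of a closed set $E$ is a *peak point* if some $\mathcal P$-function defined near $x$ has a local maximum on $E$ at $x$. The *hull* $K_{\mathcal P}$ is the largest compact set all of whose peak points lie in $K$. It exists and contains $K$ (Lemma 6). For every $\mathcal P$-function $\rho$ defined near $K_{\mathcal P}$,

$$\rho<\max_K\rho\quad\text{on }K_{\mathcal P}\setminus K. \tag{1}$$

In a Stein manifold this gives $K_{\mathcal P}\subset\widehat K$. Equality holds for the cone of positive definite forms, by Rossi's local maximum principle. The definition follows Słodkowski's local maximum sets [Sl] and Harvey and Lawson's use of cones of Hessians [HL2].

**Theorem A.** *The following are equivalent.*

- $(\mathrm C_m)$ *For all $x\in X$ and $H_1,H_2\in\mathcal P_x$, the form $H_1+H_2$ is $m$-convex.*
- $(\mathrm F_m)$ *For every compact $K\subset X$, every $K$-contour has a filling on $X\setminus K_{\mathcal P}$.*

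*When they hold, there is exactly one such filling with relatively compact support in $X$.*

**Corollary B.** *Let $X$ be Stein and let $M$ be a $K$-contour.*

1. *Let $K_q$ be the hull for the cone of all $q$-convex forms. If $2q\le m+1$, then $M$ has a filling on $X\setminus K_q$. If $2q>m+1$, this fails for some $K$ and $M$.*
2. *Fix a Hermitian metric, and let $K^{\rm tr}$ be the hull for the cone of forms with positive trace on every complex $m$-plane. Then $M$ has a filling on $X\setminus K^{\rm tr}$.*
3. *If the Levi form of $\rho\in C^\infty(X)$ has at most $m-1$ negative eigenvalues everywhere, then $M$ has a filling on $\{\rho>\max_K\rho\}$.*
4. *Let $X=\mathbb C^n$, $m\ge2$ and $K\subset\bigcup_{j=1}^N\overline B(a_j,r_j)$. Then $M$ has a filling outside $\bigcup_j\overline B(a_j,d)$, where $d^{2m-2}=2^{m-1}\sum_j r_j^{2m-2}$.*

The polynomial hull obeys no bound like (4): it can have interior points when $K$ has Hausdorff dimension one [Jo].

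Now take the setting of [DS]. Let $\Omega\subset\mathbb C^n$ be strongly pseudoconvex with smooth boundary, let $A\Subset b\Omega$ be open, and let $K=bA$. Let $D\subset\Omega$ be open, with $D\cup A$ open in $\overline\Omega$. We say that $W$ *fills $M\subset A$ in $D$* if:

- $W$ is a closed analytic subset of $D$ of pure dimension $p$;
- $\overline W\cap A=M$;
- $W\cup M$ is a manifold with boundary near $M$.

Call $D$ a *filling set* if every smooth closed maximally complex $M\subset A$ of dimension $2m+1$ is filled in $D$.

**Theorem C.** *Let $X$ be a sufficiently small Stein neighbourhood of $\overline\Omega$, and let $\mathcal P$ satisfy $(\mathrm C_m)$. Then $K_{\mathcal P}\subset\widehat K$, $K_{\mathcal P}\cap b\Omega=K$, and $\Omega\setminus K_{\mathcal P}$ is a filling set. The varieties obtained have only isolated singularities outside $\widehat K$.*

**Theorem D.** *Let $\Omega=\mathbb B$ be the unit ball, and let $n\ge m+2$.*

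1. *Let $Q=\sum\lambda_j|z_j|^2$, with $\lambda_1\le\dots\le\lambda_n$ and $\lambda_m<0<\lambda_n$. Put $A=b\mathbb B\cap\{Q>0\}$ and*
$$D_k=\{z\in\mathbb B:\ Q(z)+\lambda_k(1-|z|^2)>0\}.$$
*Then $D_m$ is a filling set, and no strictly larger connected open subset of $\mathbb B$ is one. The component of $\mathbb B\setminus\widehat K$ adjacent to $A$ is $D_1$, which is strictly smaller than $D_m$ when $\lambda_1<\lambda_m$.*
2. *If $m\ge2$, there is a domain $A\subset b\mathbb B$ with two filling sets whose union is $\mathbb B$, although $\mathbb B$ is not a filling set. Thus there is no largest filling set.*

**Scope.** For $m=1$, condition $(\mathrm C_1)$ allows only positive definite forms. Theorem A then says that no Levi cone improves on $\widehat K$. We assume $C^2$ regularity, which is less than in [DS] and more than in [Ch, Di].

The local step (Proposition 5) and the one-function case B(3) are close to the classical results above. Their proof combines Rothstein's Hartogs figures with the trace method of [HL]. The main new point is that the continuations given by different local functions can be made to agree under $(\mathrm C_m)$, and that this condition is necessary. In particular, B(1) is not obtained by smoothing corners, which in general replaces $q$ by $n-\lfloor n/q\rfloor+1$ [DF].

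## 2. Preliminaries

We write $|T|$ for the support of $T$. Besides the basic theory of analytic covers [Ch], we use the following facts.

**(F1)** A closed locally rectifiable current of bidimension $(p,p)$ whose support has zero $\mathcal H^{2p+1}$-measure is a holomorphic chain [HS]. Hence two fillings on $U$ differ by a holomorphic chain in $U$.

**(F2)** A closed locally flat $k$-current supported in a connected oriented $k$-dimensional $C^1$ submanifold is a constant multiple of that submanifold [Fe, 4.1.31].

**(F3)** In $\mathbb C^p$:

- A continuous function that is holomorphic off a $C^1$ hypersurface is holomorphic.
- Bounded holomorphic functions extend across closed sets of zero $\mathcal H^{2p-1}$-measure.
- A nonzero holomorphic function on a domain, continuous up to a $C^2$ piece of the boundary, vanishes only on a null subset of that piece.

The first lemma is where the pairwise condition enters.

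**Lemma 1.** *Assume $(\mathrm C_m)$. If $V$ is a local analytic set of pure dimension $p$ and $\rho_1,\rho_2$ are $\mathcal P$-functions, then $\min(\rho_1,\rho_2)$ has no local maximum on $V$. In particular, $V$ has no peak points.*

*Proof.* Suppose there is a local maximum at the origin of a chart. Take a small ball $B$ about $0$. Choose a holomorphic function $g$ near $\overline B$ that vanishes on $\operatorname{Sing}V$ and whose zero set is nowhere dense in $V$.

Subtract $\varepsilon|z|^2$ from both functions. They remain $\mathcal P$-functions, and their minimum is now larger at $0$ than anywhere on $V\cap bB$. By Sard's theorem, we can add a small constant to $\rho_1$ so that $0$ is a regular value of $\rho_1-\rho_2$ on $\operatorname{Reg}V$.

Put $\sigma_j=\rho_j+\kappa\log|g|$. For small $\kappa>0$, the maximum of $\min(\sigma_1,\sigma_2)$ on $V\cap\overline B$ is attained at a point $y\in B$ with $g(y)\ne0$. Near $y$, the set $V$ is smooth and the $\sigma_j$ are $\mathcal P$-functions. By $(\mathrm C_m)$, all their convex combinations have $m$-convex Levi form.

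If $\sigma_1(y)\ne\sigma_2(y)$, the smaller function has a local maximum on $V$. Its Levi form is then nonpositive on $T_yV$, a contradiction.

Otherwise $\Sigma=V\cap\{\sigma_1=\sigma_2\}$ is a smooth real hypersurface of $V$ through $y$. No vector of $T_yV$ makes both $d\sigma_j$ positive. Hence some convex combination $\sigma$ of the $\sigma_j$ has $d\sigma=0$ on $T_yV$. Since $\sigma|_\Sigma$ has a local maximum at $y$, the Hessian of $\sigma|_V$ is nonpositive on $T_y\Sigma$. So the Levi form of $\sigma$ is nonpositive on the $m$-dimensional space $T_y\Sigma\cap iT_y\Sigma$, again a contradiction. ∎

**Lemma 2.** *Let $Y\subset\mathbb C^n\setminus\{0\}$ be a countable union of $C^1$ manifolds of real dimension at most $2p$. Let $L_a:\mathbb C^n\to\mathbb C^p$ be polynomial maps depending affinely on $a\in\mathbb C^N$, with $a\mapsto L_a(z)$ onto for every $z\ne0$. Then $Y\cap L_a^{-1}(0)$ is countable for almost every $a$.*

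*Proof.* The set $\{(z,a):z\in Y,\ L_a(z)=0\}$ is a countable union of $C^1$ manifolds of dimension at most $2N$. Apply Sard's theorem to its projection to $\mathbb C^N$. ∎

**Lemma 3.** *Let $M$ be a closed maximally complex $(2p-1)$-manifold in an open set $U\subset\mathbb C^n$. Every pure $p$-dimensional analytic subset $W$ of $U\setminus M$ has locally finite volume in $U$.*

*Proof.* Let $0\in M$. Almost every linear $\Lambda:\mathbb C^n\to\mathbb C^p$ is injective on $T_0M$ and has $\Lambda^{-1}(0)\cap(W\cup M)$ countable. Choose a small ball $B$ about $0$ whose boundary misses this set and such that $\Lambda$ embeds $M\cap\overline B$.

Choose a bounded neighbourhood $N$ of $0$ in $\mathbb C^p$ that misses $\Lambda((W\cup M)\cap bB)$ and is divided into two components by $\Lambda(M\cap B)$. Over each component, $W\cap B$ is a finitely sheeted analytic cover. By the area formula, the pull-back under $\Lambda$ of the volume form has finite integral over $W$ near $0$.

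In generic linear coordinates this applies to every coordinate projection. Wirtinger's formula finishes the proof. ∎

A *$0$-cycle* is a finite sum $\sum n_j[w_j]$ of point evaluations with integer coefficients. Suppose that a holomorphic map $L$ is proper and finite on the support of a $p$-chain $V$ over a domain $G\subset\mathbb C^p$. The fibres, counted with multiplicity, are $0$-cycles $\mu_\zeta$, called the *trace* of $V$. For holomorphic $h$, the function $\zeta\mapsto\mu_\zeta(h)$ is holomorphic and represents $L_*(hV)$. The trace over any nonempty open subset of $G$ determines $V$.

The next lemma is a version of the Hankel determinant argument of [HL].

**Lemma 4.** *Let $L:\mathbb C^n\to\mathbb C^p$ be polynomial, $B'\subset\mathbb C^n$ a ball, and $G\subset\mathbb C^p$ a domain. Let $\Gamma$ be a possibly empty open piece of $bG$ that is a $C^2$ hypersurface with $G$ on one side. Let $\mu_\zeta$, for $\zeta\in G\cup\Gamma$, be linear functionals on $\mathbb C[z]$ such that:*

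1. *each $\mu_\zeta(h)$ is continuous on $G\cup\Gamma$ and holomorphic on $G$;*
2. *$\mu_\zeta(L_ih)=\zeta_i\mu_\zeta(h)$ and $|\mu_\zeta(h)|\le C_\zeta\sup_{B'}|h|$ for $\zeta\in G$;*
3. *on a nonempty open subset $S$ of $G$ or of $\Gamma$, the $\mu_\zeta$ are $0$-cycles with a bounded number of points.*

*Then $\mu|_G$ is the trace of a $p$-chain in $L^{-1}(G)$ supported in $\overline{B'}$. Moreover, there is a function $\delta\not\equiv0$, continuous on $G\cup\Gamma$ and holomorphic on $G$, such that locally on $\{\delta\ne0\}$*
$$\mu_\zeta=\sum_{j=1}^r n_j[w_j(\zeta)],$$
*with distinct continuous $w_j$ and constant nonzero integers $n_j$.*

*Proof.* Let $r$ be the largest number of points occurring on $S$, attained at $\zeta_0$. All minors of size $r+1$ of the bilinear form $(h,k)\mapsto\mu_\zeta(hk)$ vanish on $S$, hence everywhere. If $r=0$ we are done.

Otherwise choose a linear form $\lambda$ separating the points of $\mu_{\zeta_0}$, and put
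$$J_h(\zeta)=\big(\mu_\zeta(h\lambda^{i+j})\big)_{0\le i,j<r},\qquad d=\det J_1.$$
By the Vandermonde formula, $d(\zeta_0)\ne0$. The radical $I_\zeta$ of the bilinear form is an ideal. Where $d\ne0$, the algebra $\mathbb C[z]/I_\zeta$ has basis $1,\lambda,\dots,\lambda^{r-1}$, and multiplication by $h$ has matrix $J_1^{-1}J_h$.

Let $\delta$ be the discriminant of the characteristic polynomial of $J_1^{-1}J_\lambda$, multiplied by a high power of $d$. Then $\delta$ is a polynomial in finitely many $\mu_\zeta(h)$, it vanishes where $d$ does, and $\delta(\zeta_0)\ne0$.

Where $\delta\ne0$, the algebra is isomorphic to $\mathbb C^r$. Thus $\mu_\zeta=\sum n_j(\zeta)[w_j(\zeta)]$ with distinct points and nonzero weights. Locally, the points and weights are holomorphic functions of finitely many $\mu_\zeta(h)$.

Near $\zeta_0$ the weights are integers on $S$, so they are constant near $\zeta_0$. The coefficients of $\prod_j(t-n_j)$ are holomorphic on the connected set $G\setminus\{\delta=0\}$, hence constant. So the weights are locally constant integers.

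For $\zeta\in G$, condition (2) gives $L(w_j)=\zeta$. It also gives $w_j\in\overline{B'}$. Otherwise take an affine function $a$ with $a(w_j)=1>\sup_{B'}|a|$, and a polynomial $h$ equal to $1$ at $w_j$ and $0$ at the other points. Then $n_j=\mu_\zeta(ha^k)\to0$, which is absurd.

The points of any given weight therefore form a bounded finite covering of $G\setminus\{\delta=0\}$. Its closure over $G$ is an analytic cover. The weighted sum of these covers is the required chain. ∎

## 3. Local extension

Call $\rho$ *adapted* to $M$ if $d\rho(x)|_{\tau_x}\ne0$ at every point $x\in M$ of its domain.

In a chart, $\rho+a$ is adapted for almost every real linear form $a$. Indeed, the bad forms are the image of
$$\{(x,\xi):x\in M,\ \xi|_{\tau_x}=0\}$$
under the $C^1$ map $(x,\xi)\mapsto\xi-d\rho(x)$. This set is a $C^1$ manifold of dimension $(2p-1)+(2n-2p)=2n-1$.

**Proposition 5.** *Let $M$ be an oriented maximally complex $C^2$ manifold of dimension $2m+1$, possibly empty, and closed near $x$. Let $\rho$ be smooth and adapted, with $\rho(x)=0$ and $m$-convex Levi form at $x$. If $T$ is a filling on $\{\rho>0\}$ near $x$, then some filling on a full neighbourhood of $x$ agrees with $T$ where $\rho>0$.*

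*Proof.* **Step 1: a projection.** In coordinates centred at $x$, write
$$\rho=\operatorname{Re}P+H+o(|z|^2),$$
where $P$ is a holomorphic polynomial, $P(0)=0$, and $H$ is the Levi form. Choose a linear $\ell_0:\mathbb C^n\to\mathbb C^{m-1}$ with $H>0$ on $\ker\ell_0$. Then $H\ge3c|z|^2-C|\ell_0|^2$ for some $c,C>0$.

Put $L=(\ell,P+R,g)$, where $\ell$ is linear and close to $\ell_0$, $R$ is a small homogeneous holomorphic quadratic polynomial, and $g$ is linear of norm less than one. Choose $(\ell,R,g)$ generically. By Lemma 2, the set $L^{-1}(0)\cap(|T|\cup M)$ is countable. If $0\in M$, adaptedness lets us also require that $dL(0)$ be bijective on $\tau_0$.

Let $B$ be a small ball about $0$. Then the Levi form of $\rho$ is positive on $\ker\ell$ throughout $\overline B$, and
$$\rho\ge\operatorname{Re}(P+R)+c|z|^2-C|\ell|^2\ge\sigma\circ L,\tag{2}$$
where
$$\sigma(\zeta)=\operatorname{Re}\zeta_m+c|\zeta_p|^2-C|\zeta'|^2,\qquad \zeta'=(\zeta_1,\dots,\zeta_{m-1}).$$
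We also arrange that $L$ embeds $M\cap\overline B$, and that this set is empty if $0\notin M$.

Let $Y=\overline B\cap(|T|\cup M\cup\{\rho\le0\})$, a compact set. By (2) and countability, we can choose the radius so that $Y\cap bB$ misses $L^{-1}(0)$. So there are a ball $B'\Subset B$ and a neighbourhood $N$ of $0$ in $\mathbb C^p$ with $Y\cap L^{-1}(N)\subset B'$. From now on, everything is restricted to $B$.

There are arbitrarily small polydiscs $\Delta=\Delta'\times\{|\zeta_p|<\eta\}\subset N$, centred at $0$, for which
$$\Delta^\sharp=\{\zeta\in\Delta:\ |\zeta_p|>\eta/2\ \text{ or }\ \operatorname{Re}\zeta_m>C|\zeta'|^2\}$$
lies in $\{\sigma>0\}$. The set $\Delta^\sharp$ is connected and has $0$ in its closure. By Hartogs' theorem, holomorphic functions on it extend to $\Delta$. Fix such a $\Delta$.

The set $\Gamma=L(M)\cap\Delta$ is a closed oriented $C^2$ hypersurface, or is empty. Let $f:\Gamma\to M$ be the inverse of $L$.

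**Step 2: extension of the trace.** Let $h\in H^\infty(B')$. Since $L$ is proper on $|T|$ over $\Delta^\sharp$, the distribution $u_h=L_*(hT)$ is defined there. For test forms $\varphi$ of type $(p,p-1)$, the form $dh\wedge L^*\varphi$ has type $(p+1,p-1)$ and is annihilated by $T$. Therefore
$$\int u_h\,\bar\partial\varphi=T\big(d(hL^*\varphi)\big)=\int_\Gamma(h\circ f)\,\varphi. \tag{3}$$

The right side defines a $\bar\partial$-closed current on all of $\Delta$. Indeed, if $\varphi=\bar\partial\chi=d\chi$ with $\chi$ of type $(p,p-2)$, it equals $-\int_Mdh\wedge L^*\chi$. This vanishes, because forms of type $(p+1,p-2)$ vanish on $M$.

By Dolbeault's lemma, (3) has a solution on $\Delta$. On $\Delta^\sharp$ this solution differs from $u_h$ by a holomorphic function, which extends to $\Delta$. So $u_h$ extends uniquely to a solution of (3) on $\Delta$, still denoted $u_h$. By uniqueness, $u_h$ is linear in $h$ and $u_{L_ih}=\zeta_iu_h$.

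The function $u_h$ is holomorphic off $\Gamma$. Near a point of $\Gamma$, let $1_+$ be the indicator of the side whose oriented boundary is $\Gamma$, and let $\tilde h$ be a $C^1$ extension of $h\circ f$. By (3), $u_h-\tilde h1_+$ has locally bounded $\bar\partial$, so it is continuous. Thus $u_h$ has continuous boundary values from both sides, with jump $h\circ f$.

By uniqueness, the map $h\mapsto u_h$ from $H^\infty(B')$ to $L^1_{\rm loc}(\Delta)$ has closed graph, so it is continuous. Hence the functionals $\mu_\zeta(h)=u_h(\zeta)$ satisfy conditions (1) and (2) of Lemma 4 on either side of $\Gamma$.

**Step 3: construction of a filling.** If $\Gamma$ is empty, put $U=\Delta$ and apply Lemma 4 with $S$ a small ball in $\Delta^\sharp$. This gives a chain $T'$ on $L^{-1}(U)$ with trace $\mu$, and we go to Step 4.

Otherwise choose a neighbourhood $U\subset\Delta$ of $0$ such that $\Gamma\cap U$ is connected and divides $U$ into two domains $U^\pm$. The boundary values satisfy
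$$\mu^+_\zeta-\mu^-_\zeta=[f(\zeta)],\qquad\zeta\in\Gamma\cap U.\tag{4}$$

One of $U^\pm$ meets $\Delta^\sharp$, and Lemma 4 gives a chain over that side. Its positive and negative parts have constant degrees and bounded support. By compactness, the boundary values of its trace are $0$-cycles with a bounded number of points. By (4), the same holds from the other side, where Lemma 4 now applies with $S=\Gamma\cap U$.

We thus have chains $V^\pm$ over $U^\pm$. Write their traces as $\alpha^\pm-\beta^\pm$, where $\alpha^\pm$ and $\beta^\pm$ are the traces of their positive and negative parts.

Let $\delta^\pm$ be given by Lemma 4, and let $\Gamma_0=\Gamma\cap U\cap\{\delta^+\delta^-=0\}$. By (F3), this closed subset of $U$ has zero $\mathcal H^{2p-1}$-measure. At points of $(\Gamma\cap U)\setminus\Gamma_0$, the families $\alpha^\pm,\beta^\pm$ extend continuously, as the positive and negative parts of $\mu^\pm$. By (4), at each such point one of the following holds:
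$$\alpha^+=\alpha^-+[f],\ \ \beta^+=\beta^-;\qquad\text{or}\qquad \alpha^+=\alpha^-,\ \ \beta^+=\beta^--[f].\tag{5}$$
The degrees of $\beta^\pm$ decide which, so the same alternative holds at all these points.

Suppose it is the first; the second is treated in the same way, with $\alpha$ in place of $\beta$. For each polynomial $h$, the bounded functions $\beta^\pm(h)$ join to a holomorphic function on $U\setminus\Gamma_0$. It extends holomorphically to $U$, by (F3). Hence $\beta^\pm(h)$ and $\alpha^\pm(h)=\mu^\pm(h)+\beta^\pm(h)$ are continuous up to all of $\Gamma\cap U$.

Positive $0$-cycles of fixed degree in $\overline{B'}$ form a compact space whose points are separated by polynomials. So the four families extend continuously as $0$-cycles, and (5) holds on all of $\Gamma\cap U$.

Now let $y\notin M$ with $\zeta_0=L(y)\in\Gamma\cap U$. Choose a small ball $B_y$ about $y$ whose closure misses $f(\zeta_0)$ and whose boundary misses the four cycles at $\zeta_0$. For $\zeta$ near $\zeta_0$, the parts of $\mu^\pm_\zeta$ in $B_y$ join continuously across $\Gamma$, by (5). By (F3) they form a holomorphic family. By Lemma 4, this family is the trace of a chain extending $V^++V^-$ near $y$.

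These local extensions have no component contained in $L^{-1}(\Gamma)$, so they agree on overlaps. We obtain a chain $T'$ in $L^{-1}(U)\setminus M$, supported in $\overline{B'}$, with bounded multiplicities.

By Lemma 3, $T'$ has locally finite mass in $L^{-1}(U)$. By (F2), $bT'=k[M]$ for a constant $k$. The function $L_*T'=u_1$ has jump one across $\Gamma$, so $k=1$. Thus $T'$ is a filling.

**Step 4: agreement with $T$.** By (F1), $Z=T-T'$ is a holomorphic chain on $L^{-1}(U)\cap\{\rho>0\}$, supported in $\overline{B'}$. Choose a second polydisc $\Delta_1\subset U$ as in Step 1, with last radius $\eta_1$.

The map $L$ is proper on $|Z|$ over the connected set $\Delta_1^\sharp$. The trace of $Z$ vanishes on the nonempty open set $(\Delta_1^\sharp\cap\Delta^\sharp)\setminus\Gamma$. Hence $Z=0$ over $\Delta_1^\sharp$.

Suppose $y\in|Z|\cap L^{-1}(\Delta_1)$. The analytic set
$$F=|Z|\cap L^{-1}(\Delta_1)\cap\{L_j=L_j(y),\ 1\le j\le m\}$$
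has positive dimension at each of its points. It lies in $\overline{B'}\cap\{|g|\le\eta_1/2\}$, so $F\cap\{\rho\ge\rho(y)\}$ is compact. Thus $\rho$ attains a maximum on $F$. This is impossible, since $\rho$ is strictly plurisubharmonic on $\{\ell=\ell(y)\}$. So $Z=0$ on $L^{-1}(\Delta_1)\cap\{\rho>0\}$. ∎

## 4. Proof of Theorem A

### Constructing the hull

Fix a $K$-contour $M$, possibly empty, and a sublevel set $E_0=\{\psi\le c\}$ containing $K\cup M$.

A *cut* is a pair $(B,\rho)$, where $B$ is a coordinate ball with $\overline B\cap K=\emptyset$ and $\rho$ is an adapted $\mathcal P$-function near $\overline B$. It *applies* to a compact set $E$ if $\rho<0$ on $E\cap bB$. Its result is the compact set $E\setminus(B\cap\{\rho>0\})$.

Let $\mathcal E$ be the family of sets obtained from $E_0$ by finitely many successive cuts. A cut that applies to $E$ applies to every compact subset of $E$, so $\mathcal E$ is closed under finite intersections. Near each of its points, a set $E\in\mathcal E$ is defined by finitely many inequalities $\rho_j\le0$ with $\mathcal P$-functions $\rho_j$.

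**Lemma 6.** *For any Levi cone, $E_\infty=\bigcap_{E\in\mathcal E}E$ contains $K$ and is the largest compact set whose peak points all lie in $K$. Thus $K_{\mathcal P}=E_\infty$.*

*Proof.* Clearly $K\subset E_\infty$. Let $F$ be compact with all its peak points in $K$. Maximizing $\psi$ shows that $F\subset E_0$. If $F\subset E$ and $(B,\rho)$ applies to $E$, then $\rho\le0$ on $F\cap B$, since a positive maximum would give a peak point outside $K$. So $F\subset E_\infty$.

Conversely, suppose a $\mathcal P$-function $\rho$ has a local maximum $0$ on $E_\infty$ at $x\notin K$. On a small coordinate ball $B$ of radius $r$ about $x$, put
$$\tilde\rho=\rho-\varepsilon|z|^2+\varepsilon r^2/2+a,$$
with $\varepsilon$ small and $a$ a much smaller generic real linear form. Then $(B,\tilde\rho)$ is a cut that applies to $E_\infty$, and $\tilde\rho(x)>0$. By compactness it applies to some $E\in\mathcal E$. It removes $x$, a contradiction. ∎

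### Sufficiency of $(\mathrm C_m)$

**Lemma 7.** *Assume $(\mathrm C_m)$. Let $E'$ result from $E\in\mathcal E$ by a cut $(B,\rho)$. Every filling $T$ on $X\setminus E$ extends uniquely to a filling on $X\setminus E'$.*

*Proof.* For $t\ge0$, put $G_t=(X\setminus E)\cup(B\cap\{\rho>t\})$. Then $G_0=X\setminus E'$, and $G_t=X\setminus E$ for large $t$.

Two extensions to $G_t$ differ by a chain supported in $E\cap B\cap\{\rho>t\}$. If this chain were nonzero, $\rho$ would attain a maximum on its support, contrary to Lemma 1. So extensions are unique.

Let $s$ be the infimum of those $t\ge0$ for which $T$ extends to $G_t$. By uniqueness, $T$ extends to $G_s=\bigcup_{t>s}G_t$. Suppose $s>0$, and let $\Sigma=E\cap\overline B\cap\{\rho=s\}$, a compact subset of $B$.

Fix $x\in\Sigma$. Near $x$,
$$G_s=\{\rho_1>0\}\cup\dots\cup\{\rho_k>0\},$$
where $\rho_1=\rho-s$ and all the $\rho_j$ are $\mathcal P$-functions vanishing at $x$. Proposition 5 gives a filling $T_x$ near $x$ that equals $T$ on $\{\rho_1>0\}$.

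For each $j$, the difference $T-T_x$ is a holomorphic chain on $\{\rho_j>0\}$ near $x$. By Proposition 5 with empty contour, it extends to a chain $Z_j$ near $x$. This chain vanishes on $\{\rho_1>0\}\cap\{\rho_j>0\}$. Thus $\min(\rho_1,\rho_j)\le0$ on $|Z_j|$, and Lemma 1 gives $x\notin|Z_j|$. Hence $T_x=T$ on all of $G_s$ near $x$.

By Lemma 1 again, the germ of such an extension at any point of $\Sigma$ is unique. So $T$ and the $T_x$ define a section of the sheaf of fillings over $G_s\cup\Sigma$. A section over a subset of a metrizable space extends to a neighbourhood of that subset [Go, II.3.3]. By compactness, this neighbourhood contains $G_t$ for some $t<s$. This contradicts the definition of $s$, so $s=0$. ∎

Start with the zero filling on $X\setminus E_0$. By Lemma 7, it extends uniquely to $X\setminus E$ for every $E\in\mathcal E$. These extensions are compatible, because $\mathcal E$ is closed under finite intersections. By Lemma 6, they define a filling on $X\setminus K_{\mathcal P}$ supported in $E_0$.

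For uniqueness, let $Z$ be a holomorphic $p$-chain in $X\setminus K_{\mathcal P}$ with relatively compact support in $X$. By Lemma 1, all peak points of the compact set $K_{\mathcal P}\cup|Z|$ lie in $K$. This set is therefore contained in $K_{\mathcal P}$, and $Z=0$.

### Necessity of $(\mathrm C_m)$

Suppose $H_1,H_2\in\mathcal P_x$ and $H_1+H_2\le0$ on an $m$-plane. Choose coordinates $z=(z',z_p,z'')$ centred at $x$ in which this plane is $\{z_p=0,\ z''=0\}$. Put
$$r=\operatorname{Re}z_p+H_1(z),\qquad \tilde r=-r+Cr^2+C|z''|^2.$$

The Levi form of $\tilde r$ at $0$ is $-H_1(v)+\frac C2|v_p|^2+C|v''|^2$. Choose $\varepsilon>0$ with $H_2-\varepsilon|v|^2\in\mathcal P_x$. For large $C$, the Levi form of $\tilde r$ dominates this form. So $r$ and $\tilde r$ are $\mathcal P$-functions on a neighbourhood $O$ of $x$.

Let $S=\{z''=0\}$ and $B=\{|z|<\eta\}$. Define
$$K=S\cap bB\cap\{r=0\},\qquad M=S\cap bB\cap\{r>0\},$$
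with $M$ oriented as part of $b(S\cap B)$. For small $\eta$, the function $r$ takes both signs on $S\cap bB$.

We claim that $K_{\mathcal P}=K$ for small $\eta$. Let $\chi$ be a cutoff function supported in $O$ and equal to one near $x$. For a fixed small $\kappa>0$,
$$\psi+\kappa\chi\log(|z|^2+\eta^2)$$
is a $\mathcal P$-function for all $\eta\in(0,1]$. Its maximum on $K$ tends to $-\infty$ as $\eta\to0$. By (1), $K_{\mathcal P}\subset O$ for small $\eta$.

Applying (1) again gives $r\le0$ and $\tilde r\le0$ on $K_{\mathcal P}$. These force $r=0$ there. So every point of $K_{\mathcal P}$ is a peak point, which proves the claim.

Suppose $T$ were a filling on $X\setminus K$, and let $B_1$ be a slightly larger concentric ball. The manifold $(S\cap B_1)\setminus(M\cup K)$ is connected, so $T$ has constant multiplicity along it. But near a point of $M$, the current $T-[S\cap B]$ is a holomorphic chain, by (F1). So the multiplicity of $T$ along $S$ jumps by one across $M$. This contradiction completes the proof of Theorem A. ∎

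## 5. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* (1) Two $q$-convex forms are both positive on a subspace of codimension at most $2q-2$. So $(\mathrm C_m)$ holds if $2q-2\le m-1$.

If $2q-2\ge m$, split $\{1,\dots,m\}$ into sets $I_1,I_2$, each of size at most $q-1$. Let $H_j$ be diagonal, with entries $-2$ on $I_j$ and $1$ elsewhere. Each $H_j$ is $q$-convex, and $H_1+H_2$ is negative on an $m$-plane.

(2) This cone is convex and consists of $m$-convex forms.

(3) Let $\mathcal L_x$ be the Levi form of $\rho$, and put
$$\mathcal P_x=\{H:\ H-t\mathcal L_x>0\text{ for some }t\ge0\}.\tag{6}$$
This is a Levi cone. All members of $\mathcal P_x$ are positive on one subspace of codimension at most $m-1$, so $(\mathrm C_m)$ holds. Apply (1) to $\rho+\varepsilon\psi$, with $\psi$ strictly plurisubharmonic, and let $\varepsilon\to0$. This gives $K_{\mathcal P}\subset\{\rho\le\max_K\rho\}$.

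(4) Up to a positive factor, the Levi eigenvalues of $-(r^2+|z|^2)^{1-m}$ are $1,\dots,1$ and $1-m|z|^2/(r^2+|z|^2)$. The sum of the $m$ smallest is positive. So (1), for the Euclidean trace cone, applies to
$$u=-\sum_j\Big(\frac{2r_j^2}{r_j^2+|z-a_j|^2}\Big)^{m-1}.$$
We have $u\le-1$ on $K$ and $u>-1$ outside $\bigcup_jB(a_j,d)$. ∎

*Proof of Theorem C.* Let $r$ be a strictly plurisubharmonic defining function near $b\Omega$. The set $\overline\Omega$ has a basis of Stein neighbourhoods (see [DS, §3]). Choose $X$ so that $r$ is defined and positive on $X\setminus\overline\Omega$. Composing $r$ with a suitable convex function gives a smooth plurisubharmonic $u\ge0$ on $X$ that vanishes exactly on $\overline\Omega$.

Applying (1) to $u+\varepsilon|z|^2$ gives $K_{\mathcal P}\subset\overline\Omega$. Applying it to $|f|^2+\varepsilon|z|^2$, for $f\in\mathcal O(\overline\Omega)$, gives $K_{\mathcal P}\subset\widehat K$. Every point of $K_{\mathcal P}\cap b\Omega$ is a peak point for $r$, so $K_{\mathcal P}\cap b\Omega=K$.

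By Lewy extension, $M$ bounds a complex manifold $W_0\subset\Omega$ in a one-sided neighbourhood of $A$ [DS, Lemma 3.2]. Orient $M$ as its boundary, and let $T$ be the filling given by Theorem A.

A strictly plurisubharmonic function attains its maximum over $K_{\mathcal P}\cup|T|$ only on $K\cup M$. Using $u+\varepsilon|z|^2$, we get $|T|\subset\overline\Omega$.

By the maximum principle for $r$, a local holomorphic chain supported in $\overline\Omega$ vanishes near $b\Omega$. Hence $T=[W_0]$ near $M$, and $T=0$ near $b\Omega\setminus(K\cup M)$. The same argument shows that *any two varieties filling $M$ coincide near $M$*.

Every irreducible component of $T$ accumulates at $M$. Otherwise it would be a nonzero chain in $X\setminus K_{\mathcal P}$ with relatively compact support, which we excluded in Section 4. So all multiplicities equal one. Thus $T=[W]$, where $W$ fills $M$ in $\Omega\setminus K_{\mathcal P}$.

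Finally, let $\Sigma$ be the union of the positive-dimensional components of $\operatorname{Sing}W$. The set $\Sigma\cup K_{\mathcal P}$ is compact, and $|f|^2+\varepsilon|z|^2$ attains its maximum over this set only on $K$. Hence $\Sigma\subset\widehat K$. ∎

## 6. Proof of Theorem D

**Part (1).** Put $\rho_k=Q+\lambda_k(1-|z|^2)$. The function $\rho_m$ vanishes on $K=b\mathbb B\cap\{Q=0\}$ and has at most $m-1$ negative Levi eigenvalues. By Theorem C with the cone (6), $D_m$ is a filling set.

The function $\rho_1$ is plurisubharmonic, so $D_1\cap\widehat K=\emptyset$. It does not depend on $z_1$, so each point of $\mathbb B\cap\{\rho_1=0\}$ lies on a disc with boundary in $K$. Also, $D_1$ is connected: it is fibred by radial intervals over $A$, which deformation retracts to the unit sphere of the positive eigenspace of $Q$. So $D_1$ is the component of $\mathbb B\setminus\widehat K$ adjacent to $A$. If $\lambda_1<\lambda_m$, restriction to the $z_n$-axis shows that $D_1\subsetneq D_m$.

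For maximality we use, as in [DS, Example 4.1], a graph with a non-removable singularity. A connected open $D\subset\mathbb B$ strictly containing $D_m$ contains a point $z_0$ with $\rho_m(z_0)=0$. Write
$$\rho_m=Q'-\kappa,\qquad Q'=Q-\lambda_m|z|^2,\qquad \kappa=-\lambda_m>0.$$
The form $Q'$ has at least $m$ nonpositive eigenvalues, and $Q'(z_0)=\kappa$. By Sylvester's law, there is a $Q'$-orthogonal basis $z_0,e_1,\dots,e_{n-1}$ with $Q'(e_j)\le0$ for $j\le m$. Put $F=\operatorname{span}(e_1,\dots,e_m)$ and $v=e_{m+1}$.

Fix an irrational $\alpha\in(\frac12,1)$. On $\mathbb C\setminus[0,1]$, let $g(s)=s(1-1/s)^\alpha$, using the principal branch. For $\varepsilon\ne0$ with $|\varepsilon|^2|Q'(v)|<\kappa$, consider the $p$-dimensional complex manifold
$$V=\{sz_0+e+\varepsilon g(s)v:\ s\in\mathbb C\setminus[0,1],\ e\in F\}.$$
At a point of $\overline V\setminus V$ we have $s\in[0,1]$, and
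$$Q'\le\kappa s^2+\kappa(1-s)^{2\alpha}\le\kappa.$$
So $V\cap\{\rho_m>0\}$ is closed in $\{\rho_m>0\}$.

The map $(s,e,\varepsilon)\mapsto sz_0+e+\varepsilon g(s)v$ is a local biholomorphism into the linear space $\Lambda=\mathbb Cz_0\oplus F\oplus\mathbb Cv$, which is transverse to $b\mathbb B$. By Sard's theorem, we can choose $\varepsilon$ so that $V$ is transverse to $b\mathbb B$. Then $M=V\cap A$ is a smooth closed maximally complex submanifold of $A$, and $V\cap D_m$ fills it in $D_m$.

For real $s>1$ we have $|g(s)|^2\le s^2-1$. So the curve $sz_0+\varepsilon g(s)v$ stays in $\{\rho_m>0\}$. It runs from $z_0$ through $V\cap D_m$ to a point of $M$.

Suppose $W$ fills $M$ in $D$. Then $W$ coincides with $V\cap\mathbb B$ near $M$, so it contains the component of $V\cap D_m$ along this curve. Let $\phi$ be a holomorphic function near $z_0$ that vanishes on $W$. Analytic continuation around $s=1$ gives
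$$\phi\big(sz_0+e+\exp(2\pi ik\alpha)\,\varepsilon g(s)v\big)=0$$
for all $k\in\mathbb Z$, all small $e$, and all $s\notin[0,1]$ near $1$. Since $\alpha$ is irrational, $\phi$ vanishes on $\Lambda$ near $z_0$. So $W$ contains an open piece of $\Lambda$. This contradicts $\dim W=p<\dim\Lambda$.

**Part (2).** Here $p\ge3$. Write $z''=(z_{p+1},\dots,z_n)$, and put
$$S=\{z''=0\},\qquad r=\operatorname{Re}z_p+|z_1|^2-|z_2|^2,\qquad K=S\cap b\mathbb B\cap\{r=0\}.$$
The set $K$ lies in a submanifold of $b\mathbb B$ of codimension at least two. So $A=b\mathbb B\setminus K$ is connected, and $bA=K$.

Let $F_+$ be the coordinate subspace of $(z_1,z_p,z'')$, and $F_-$ that of $(z_2,z_p,z'')$. Each has codimension $m-1$. The cone $\mathcal P^\pm$ of forms that are positive definite on $F_\pm$ therefore satisfies $(\mathrm C_m)$.

The function $\rho_\pm=e^{\pm r}-1+|z''|^2$ is a $\mathcal P^\pm$-function. For example, the Levi form of $\rho_+$ on $F_+$ is
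$$e^r\big(|v_1|^2+|\bar z_1v_1+v_p/2|^2\big)+|v''|^2.$$
Since $\rho_\pm=0$ on $K$, inequality (1) gives $K_{\mathcal P^\pm}\setminus K\subset\{\pm r<0\}$. So the two filling sets $\mathbb B\setminus K_{\mathcal P^\pm}$ given by Theorem C cover $\mathbb B$.

Now take $M=S\cap b\mathbb B\cap\{r>0\}$. A variety filling $M$ in $\mathbb B$ would coincide with $S\cap\mathbb B$ near $M$, and so would contain all of $S\cap\mathbb B$. Its closure would contain the nonempty set $S\cap b\mathbb B\cap\{r<0\}\subset A\setminus M$, which is not allowed. So $\mathbb B$ is not a filling set. ∎

## References

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[DS] G. Della Sala, A. Saracco, *Semi-global extension of maximally complex submanifolds*, arXiv:math/0607747 (whose numbering we use); Bull. Aust. Math. Soc. 84 (2011), 458–474.

[DF] K. Diederich, J. E. Fornæss, *Smoothing q-convex functions and vanishing theorems*, Invent. Math. 82 (1985).

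[Di] T.-C. Dinh, *Enveloppe polynomiale d'un compact de longueur finie et chaînes holomorphes à bord rectifiable*, Acta Math. 180 (1998), 31–67.

[DH] P. Dolbeault, G. Henkin, *Chaînes holomorphes de bord donné dans $\mathbb{CP}^n$*, Bull. Soc. Math. France 125 (1997), 383–445.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Fu] H. Fujimoto, *On the continuation of analytic sets*, J. Math. Soc. Japan 18 (1966).

[Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

[HL] F. R. Harvey, H. B. Lawson, *On boundaries of complex analytic varieties* I, II, Ann. of Math. 102 (1975) and 106 (1977).

[HL2] F. R. Harvey, H. B. Lawson, *Geometric plurisubharmonicity and convexity: an introduction*, Adv. Math. 230 (2012).

[HS] F. R. Harvey, B. Shiffman, *A characterization of holomorphic chains*, Ann. of Math. 99 (1974).

[Jo] B. Jöricke, *Hausdorff dimension of Cantor sets and polynomial hulls*, Proc. Amer. Math. Soc. 134 (2006).

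[KS] V. Koziarz, F. Sarkis, *Problème du bord dans les variétés q-convexes et phénomène de Hartogs–Bochner*, Math. Ann. 321 (2001).

[Ro] W. Rothstein, *Zur Theorie der analytischen Mannigfaltigkeiten im Raume von n komplexen Veränderlichen*, Math. Ann. 129 (1955).

[Sa] F. Sarkis, *Hartogs–Bochner type theorem in projective space*, arXiv:math/0011095.

[Sl] Z. Słodkowski, *Local maximum property and q-plurisubharmonic functions in uniform algebras*, J. Math. Anal. Appl. 115 (1986).
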